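\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sym}{\operatorname{Sym}}
\numberwithin{equation}{section}

\begin{document}

\title{Real points on linear sections of Segre-Veronese varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Segre-Veronese variety of degree $\delta$. A general real linear
space of complementary dimension meets $X$ in $\delta$ complex points, and the
number of real ones has the parity of $\delta$. We prove that there is no other
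restriction. In particular, the least number of real points is always $0$ or
$1$. This answers a question of Ranestad, Seigal and Wang. The main step is the
construction, whenever $\binom{m+n}{m}$ is odd, of $m+n$ explicit bilinear
equations on $\p^m\times\p^n$ whose only real solution is one reduced point.

We also find the least number of real solutions for a larger class of
multihomogeneous systems, which includes all square systems on a product of two
projective spaces. As an application, we determine the almost unbalanced
formats in which identifiability over $\R$ holds in a euclidean open set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many problems on the decomposition of tensors come down to finding the elements
of rank $1$ in a given linear space of tensors. For partially symmetric
tensors, these are the points in which the space meets a \emph{Segre-Veronese
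variety} $X$, the image of $\p^{m_1}\times\dots\times\p^{m_k}$ under the forms
of multidegree $(d_1,\dots,d_k)$. A general linear space of complementary
dimension meets $X$ in
\begin{equation}\label{eq:degree}
\delta=\frac{(m_1+\dots+m_k)!}{m_1!\cdots m_k!}\;d_1^{m_1}\cdots d_k^{m_k}
\end{equation}
complex points. When the space is real, the number of real points depends on
its position. Following \cite{RSW}, we write $\N(X)$ for the set of numbers of
real points which occur for real linear spaces of complementary dimension,
transversal to $X$. Each element of $\N(X)$ occurs in a euclidean open subset
of the real Grassmannian.

The set $\N(X)$ was studied by Ranestad, Seigal and Wang in \cite{RSW}, where
it governs a real version of the trisecant lemma. They prove that its largest
element is $\delta$, and that it contains all the integers of the parity of
$\delta$ between its two extremes. They also prove that its least element is
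$0$ when some $d_j$ is even, or when two of the $m_j$'s are odd. The value of
the minimum in the remaining cases is left open in \cite[Question 1.11]{RSW}.
Among those cases, they settle $\p^1\times\p^n$, and for $\p^2\times\p^n$ they
give an upper bound which is close to $n/2$ (see \cite[Theorem 1.12]{RSW}).
Random sampling does not suggest the answer, as Table \ref{tab:segre} shows.
Moreover, there are natural families of polynomial systems for which the number
of real solutions has a large lower bound (see \cite{SS}).

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
Segre variety $X$ & degree & least number found in \cite{RSW} & $\min\N(X)$\\
\hline
$\p^2\times\p^4$ & $15$ & $1$ & $1$\\
$\p^2\times\p^8$ & $45$ & $3$ & $1$\\
$\p^4\times\p^4$ & $70$ & $2$ & $0$\\
$\p^4\times\p^8$ & $495$ & -- & $1$\\
$\p^2\times\p^2\times\p^4$ & $420$ & $12$ & $0$\\
$\p^2\times\p^2\times\p^2\times\p^2$ & $2520$ & $68$ & $0$\\
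$\p^2\times\p^4\times\p^8$ & $45045$ & -- & $1$
\end{tabular}
\end{center}
\caption{}\label{tab:segre}
\end{table}

We answer the question for \emph{all} Segre-Veronese varieties (see Theorem
\ref{thm:main}). There are just two possibilities:
\begin{itemize}
\item if all the $d_j$'s are odd, and no power of $2$ occurs in the binary
expansions of two of the $m_j$'s, then $\min\N(X)=1$;
\item in any other case $\min\N(X)=0$.
\end{itemize}
The first case is exactly the one in which $\delta$ is odd. Therefore
\[
\N(X)=\{c\ :\ 0\le c\le\delta,\ \ c\equiv\delta \bmod 2\}.
\]

For the Segre variety $\p^m\times\p^n$, one half of this statement is classical
in a different language. A section without real points corresponds to a
bilinear map $\R^{m+1}\times\R^{n+1}\to\R^{m+n}$ which is \emph{nonsingular},
i.e.\ which vanishes only if one of its arguments does. Such a map cannot exist
when $\binom{m+n}{m}$ is odd (\cite{Hopf}). When $\binom{m+n}{m}$ is even, its
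existence goes back to the constructions of Milgram \cite{Milgram} and Lam
\cite{Lam}, which were motivated by immersions of real projective spaces (see
also \cite[Chapter 12]{Shapiro}). We include a short proof in Proposition
\ref{prop:even}, and we claim no novelty for that statement.

The new case is the one of odd degree. Here a real solution is unavoidable, and
we need a system with only one real solution which is moreover \emph{reduced},
for a multiple solution may split into many real points when the system is
perturbed. We construct such a system in Proposition \ref{prop:odd}. As in the
work of Milgram and Lam, the construction starts from the multiplication of
polynomials and follows the binary digits of $m$ and $n$. We view the unknowns
as two Laurent polynomials $x(t),y(t)$, whose supports overlap only in the
constant term. Successive groups of equations force a real quotient $x/y$ to be
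a function of $t^2$, then of $t^4$, and so on. When $\binom{m+n}{m}$ is odd,
exactly $m+n$ equations are used. Normed bilinear maps for certain special
pairs with $\binom{m+n}{m}$ odd have been considered, for a different purpose,
in \cite[Section 5]{Banecki}.

The passage to many factors gives a stronger result, in which the equations may
have different multidegrees (see Theorem \ref{thm:nested}). It covers, for
instance, every square system on $\p^m\times\p^n$. In the last section we apply
our results to the uniqueness of real decompositions of almost unbalanced
tensors.

\section{Products of two projective spaces}\label{sec:two}

We begin with some notation, which applies to any number of factors. Let
$P=\p^{m_1}\times\dots\times\p^{m_k}$, with $m_j\ge0$, and put
$M=m_1+\dots+m_k$. Let $D=(d_{ij})$ be an $M\times k$ matrix of non-negative
integers. A \emph{system of type $D$} is a sequence of forms $f_1,\dots,f_M$ on
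$P$, where $f_i$ has multidegree $(d_{i1},\dots,d_{ik})$. A solution is
\emph{nondegenerate} if the Jacobian matrix of the system, computed in an
affine chart of $P$, is invertible there. By the theorems of Bertini and
B\'ezout, a general system of type $D$ has exactly $\delta(D)$ complex
solutions, all nondegenerate, where $\delta(D)$ is the coefficient of
$z_1^{m_1}\cdots z_k^{m_k}$ in $\prod_i(d_{i1}z_1+\dots+d_{ik}z_k)$.

The following remark allows us to work with very special systems, and to ignore
their non-real solutions.

\begin{rem}\label{rem:perturb}
Assume that a real system of type $D$ has exactly $c$ real solutions, all
nondegenerate. Then the same holds for all the real systems in a euclidean
neighborhood of it, and $c\equiv\delta(D)\bmod 2$.

Indeed, by the implicit function theorem, the $c$ solutions have disjoint open
neighborhoods in $P(\R)$, each containing exactly one solution of any nearby
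real system, and this solution is nondegenerate. The complement of these
neighborhoods in $P(\R)$ is compact and contains no solution of the given
system, so it contains no solution of nearby systems. Finally, a nonempty
euclidean open set of real systems is Zariski dense, so it contains a system
with exactly $\delta(D)$ complex solutions. The non-real ones come in conjugate
pairs.
\end{rem}

In the rest of the section we consider bilinear equations on $\p^m\times\p^n$,
so that $\delta(D)=\binom{m+n}{m}$.

\begin{rem}\label{rem:product}
The first system that one would try is $xy\in\langle p\rangle$, where $x,y$ are
unknown binary forms of degrees $m,n$ and $p$ is a fixed squarefree real form
of degree $m+n$. It has too many real solutions. If $m$ and $n$ are even, then
$p$ is a product of $(m+n)/2$ real quadratic forms, so there are at least
$\binom{(m+n)/2}{m/2}$ real solutions, for any choice of $p$.
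\end{rem}

\begin{rem}\label{rem:digits}
For $s\ge0$ put $m(s)=\lfloor m/2^s\rfloor$ and $n(s)=\lfloor n/2^s\rfloor$.
Let $\kappa(m,n)$ be the number of indices $s$ for which both $m(s)$ and $n(s)$
are odd, i.e.\ the number of powers of $2$ which occur in the binary expansions
of both $m$ and $n$. By Kummer's theorem, $\binom{m+n}{m}$ is odd if and only
if $\kappa(m,n)=0$.

If $\kappa(m,n)=0$, then the remainders $\mu,\nu$ of $m,n$ modulo $2^s$ are
sums of disjoint subsets of $\{1,2,4,\dots,2^{s-1}\}$. Hence
\begin{equation}\label{eq:nocarry}
\mu+\nu\le 2^s-1 .
\end{equation}
\end{rem}

Our equations are the coefficients of the following expressions.

\begin{defn}\label{def:bracket}
Fix integers $q\ge1$ and $\rho$. Any Laurent polynomial $x\in\R[t,t^{-1}]$ can
be written in a unique way as
\[
x(t)=\sum_{r=\rho}^{\rho+q-1}t^r\,x_r(t^q),\qquad x_r\in\R[u,u^{-1}].
\]
We call the $x_r$'s the \emph{components} of $x$. For $x,y\in\R[t,t^{-1}]$ we
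define the \emph{bracket}
\[
[x,y]_{q,\rho}=\frac12\sum_{r=\rho}^{\rho+q-1}
\bigl(x_r(u)\,y_r(-u)-x_r(-u)\,y_r(u)\bigr).
\]
It is bilinear in $x,y$, and it contains only odd powers of $u$.
\end{defn}

The next lemma is the point where we use that the unknowns are real.

\begin{lem}\label{lem:bracket}
Let $\rho_0,\rho_1,\dots$ be integers, and let $x,y\in\R[t,t^{-1}]$ be nonzero.
If $[x,y]_{2^s,\rho_s}=0$ for all $s\ge0$, then $x/y$ is constant.
\end{lem}

\begin{proof}
We show by induction on $s$ that $x/y\in\R(t^{2^s})$. This is trivial for
$s=0$.

Put $q=2^s$ and assume that $x/y=f(t^q)$, with $f\in\R(u)$. The monomials
$t^r$, for $\rho_s\le r\le\rho_s+q-1$, are a basis of $\R(t)$ over $\R(t^q)$.
Thus the equality $x=f(t^q)\,y$ gives $x_r=f\,y_r$ for all $r$, and
\[
0=[x,y]_{q,\rho_s}=\frac{f(u)-f(-u)}{2}\ \sum_r y_r(u)\,y_r(-u).
\]
The $y_r$'s have real coefficients. So, when $u\ne0$ is purely imaginary, the
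last sum is equal to $\sum_r|y_r(u)|^2$. Since some $y_r$ is nonzero, the sum
is not identically zero. Hence $f(u)=f(-u)$, that is $f\in\R(u^2)$ and
$x/y\in\R(t^{2q})$. This completes the induction.

A nonconstant element of $\R(t^{2^s})$ has degree at least $2^s$ as a map
$\p^1\to\p^1$. As $s$ is arbitrary, $x/y$ is constant.
\end{proof}

We first recover the known statement for even degree (compare \cite{Milgram},
\cite{Lam}).

\begin{prop}\label{prop:even}
There are $m+n+1-\kappa(m,n)$ real bilinear forms on $\p^m\times\p^n$ without
common real zeros. In particular, if $\binom{m+n}{m}$ is even, then there are
$m+n$ such forms.
\end{prop}

\begin{proof}
Identify the two vectors of unknowns with the polynomials
\[
x=a_0+a_1t+\dots+a_mt^m,\qquad y=b_0+b_1t+\dots+b_nt^n,
\]
and take $\rho_s=0$ for all $s$. For $q=2^s$, the components of $x$ and $y$ are
polynomials of degrees at most $m(s)$ and $n(s)$ respectively. So the vanishing
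of $[x,y]_{q,0}$ is expressed by one bilinear equation for each odd integer in
the interval $[1,m(s)+n(s)]$. The number of these integers is
\[
\Bigl\lceil\frac{m(s)+n(s)}2\Bigr\rceil
=\bigl(m(s)-m(s+1)\bigr)+\bigl(n(s)-n(s+1)\bigr)-\kappa_s ,
\]
where $\kappa_s=1$ if both $m(s)$ and $n(s)$ are odd, and $\kappa_s=0$
otherwise. Summing over $s$, we get $m+n-\kappa(m,n)$ equations.

By Lemma \ref{lem:bracket}, a real solution of these equations satisfies
$x=\lambda y$ for some real $\lambda\ne0$. At such a point the bilinear form
$\sum_{i\le\min(m,n)}a_ib_i$ takes the value $\lambda\sum_i b_i^2\neq0$. We add
this form to the list, and the first claim follows. The second one follows from
Remark \ref{rem:digits}, by adding arbitrary forms if necessary.
\end{proof}

When $\kappa(m,n)=0$, the brackets in the previous proof already use $m+n$
equations, and their real zeros fill a projective space of dimension
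$\min(m,n)$. To reduce this space to a point, we slide the support of $y$ until
it meets the support of $x$ in just one exponent. The point is that, for a
suitable choice of the $\rho_s$'s, this does not increase the number of
equations.

\begin{prop}\label{prop:odd}
If $\binom{m+n}{m}$ is odd, then there are $m+n$ real bilinear forms on
$\p^m\times\p^n$ whose only common real zero is
$([1:0:\dots:0],[1:0:\dots:0])$. Moreover, this solution is nondegenerate.
\end{prop}

\begin{proof}
Identify the two vectors of unknowns with the Laurent polynomials
\[
x=a_0+a_1t+\dots+a_mt^m,\qquad y=b_0+b_1t^{-1}+\dots+b_nt^{-n}.
\]
Fix $s\ge0$ and put $q=2^s$. Write $m=q\,m(s)+\mu$ and $n=q\,n(s)+\nu$, with
$0\le\mu,\nu\le q-1$, and choose
\[
\rho_s=-\nu .
\]
So the components are indexed by the integers $r$ with $-\nu\le r\le q-1-\nu$.

We claim that the exponents of every $x_r$ lie in $[0,m(s)]$, and that the
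exponents of every $y_r$ lie in $[-n(s),0]$. If $u^\alpha$ occurs in $x_r$,
then $0\le r+q\alpha\le m$. Using \eqref{eq:nocarry}, we get
\[
q\alpha\ge-r>-q,\qquad q\,(\alpha-m(s))\le\mu-r\le\mu+\nu<q,
\]
so that $0\le\alpha\le m(s)$. If $u^\beta$ occurs in $y_r$, then
$-n\le r+q\beta\le0$. Hence
\[
q\,(\beta+n(s))\ge-(r+\nu)>-q,\qquad q\beta\le-r\le\nu<q,
\]
so that $-n(s)\le\beta\le0$. This proves the claim.

It follows that $[x,y]_{q,\rho_s}$ contains only powers $u^e$ with $e$ odd and
$-n(s)\le e\le m(s)$. The last inequalities are equivalent to
$-n\le2^se\le m$. Now, every nonzero integer $h$ has a unique expression
$h=2^se$ with $e$ odd. For $-n\le h\le m$, $h\ne0$, define
\[
F_h(x,y)=\text{coefficient of $u^e$ in }[x,y]_{2^s,\rho_s},
\qquad h=2^se .
\]
These are $m+n$ bilinear forms, and they vanish simultaneously if and only if
the brackets $[x,y]_{2^s,\rho_s}$ vanish for all $s\geq 0$.

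Let $x,y$ be real and nonzero, with $F_h(x,y)=0$ for all $h$. By Lemma
\ref{lem:bracket}, $x$ and $y$ are proportional. As $x$ contains no negative
powers of $t$ and $y$ contains no positive ones, both are constant. Conversely,
$x=y=1$ is a solution, for the brackets are antisymmetric.

It remains to compute the Jacobian matrix at this point, in the chart
$a_0=b_0=1$. For all $s$, the index $r=0$ belongs to $[-\nu,q-1-\nu]$. So the
components of the constant $1$ are $1$ for $r=0$, and $0$ for $r\neq0$.
Therefore
\[
[x,1]_{q,\rho_s}=\frac{x_0(u)-x_0(-u)}2,\qquad
[1,y]_{q,\rho_s}=-\frac{y_0(u)-y_0(-u)}2 .
\]
Thus $F_h(x,1)$ is the coefficient of $t^h$ in $x$, and $-F_h(1,y)$ is the
coefficient of $t^h$ in $y$. By bilinearity, the linear part of $F_h$ at the
solution is $a_h$ when $h>0$, and it is $-b_{-h}$ when $h<0$. Hence the
Jacobian matrix is invertible.
\end{proof}

Explicitly, if $h=qe$ with $q=2^s$ and $e$ odd, and $\nu$ is the remainder of
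$n$ modulo $q$, then
\[
F_h=\sum(-1)^{\lfloor(\nu-j)/q\rfloor}\,a_ib_j ,
\]
where the sum runs over the pairs $(i,j)$ such that $q$ divides $i+j$ and
$\lfloor(\nu+i)/q\rfloor+\lfloor(\nu-j)/q\rfloor=e$. We write down one case in
which the conclusion can be checked by hand.

\begin{example}\label{ex:24}
For $\p^2\times\p^4$, which has degree $15$, the six forms are
\begin{align*}
F_1&=a_1b_0-a_2b_1, & F_2&=a_2b_0,\\
F_{-1}&=-a_0b_1+a_1b_2-a_2b_3, & F_{-2}&=-a_0b_2-a_1b_1+a_2b_4,\\
F_{-3}&=-a_0b_3+a_1b_4, & F_{-4}&=-a_0b_4-a_1b_3-a_2b_2 .
\end{align*}
Take a real solution. If $a_2\neq0$, say $a_2=1$, then $F_2,F_1,F_{-1},F_{-2}$
give $b_0=b_1=0$, $b_3=a_1b_2$ and $b_4=a_0b_2$. Then
$F_{-4}=-(a_0^2+a_1^2+1)b_2$, so all the $b_j$'s vanish, which is impossible.

Thus $a_2=0$. The pairs $F_{-1},F_{-2}$ and $F_{-3},F_{-4}$ are now linear
systems in $b_1,b_2$ and in $b_3,b_4$, both with determinant
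$a_0^2+a_1^2\ne0$. Hence $b_1=\dots=b_4=0$, so $b_0\neq0$, and $F_1$ gives
$a_1=0$.
\end{example}

\section{Products of many projective spaces}\label{sec:many}

We go back to the product $P=\p^{m_1}\times\dots\times\p^{m_k}$ and to systems
of type $D=(d_{ij})$.

\begin{defn}\label{def:nested}
For $i=1,\dots,M$, let $O_i$ be the set of indices $j$ such that $d_{ij}$ is
odd. We say that $D$ is \emph{nested} if, for any two of the sets $O_i$, either
they are disjoint or one contains the other.
\end{defn}

The matrix $D$ is nested when all the equations have the same multidegree. It
is also nested, whatever the degrees are, when $k=2$.

We will reduce the number of factors by means of the following form of the
results of Section \ref{sec:two}. Notice that a nonsingular bilinear map
$\Phi:\R^{m+1}\times\R^{n+1}\to\R^{l+1}$ induces a smooth map
$\phi:\p^m(\R)\times\p^n(\R)\to\p^l(\R)$.

\begin{lem}\label{lem:merge}
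Let $m,n\ge0$.
\begin{itemize}
\item[(a)] If $\binom{m+n}{m}$ is even, then there is a nonsingular bilinear
map $\Phi$ as above, with $l=m+n-1$.
\item[(b)] If $\binom{m+n}{m}$ is odd, then for any point $Q\in\p^{m+n}(\R)$
there is a nonsingular bilinear map $\Phi$ as above, with $l=m+n$, such that
$\phi^{-1}(Q)$ is a single point, at which the differential of $\phi$ is
invertible.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is Proposition \ref{prop:even}. In part (b), after a real linear
change of coordinates we may assume that $Q=[1:0:\dots:0]$. Let the first
coordinate of $\Phi$ be $a_0b_0$, and let the others be the forms $F_h$ of
Proposition \ref{prop:odd}. The form $a_0b_0$ does not vanish at the unique
common real zero of the $F_h$'s. Hence $\Phi$ is nonsingular, and this zero is
the only point of $\phi^{-1}(Q)$. In the chart $a_0=b_0=1$ the map $\phi$ is
given by the $F_h$'s, so its differential is invertible there.
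\end{proof}

\begin{thm}\label{thm:nested}
Let $D$ be nested. Then there is a nonempty euclidean open set of real systems
of type $D$ which have no real solutions, if $\delta(D)$ is even, and exactly
one real solution, if $\delta(D)$ is odd.
\end{thm}

\begin{proof}
Call a real system \emph{minimal} if either it has no real solutions, or it has
exactly one real solution, which is nondegenerate. By Remark \ref{rem:perturb},
it is enough to find one minimal system of type $D$.

If we multiply an equation by the sum of the squares of the coordinates of one
factor of $P$, then we change neither the real solutions nor their
nondegeneracy. So we may assume that all the $d_{ij}$'s are $0$ or $1$. In
other words, $f_i$ is to be a multilinear form on the factors indexed by $O_i$.

We argue by induction on $M+k$. If $M=0$, then $P$ is a point and the empty
system is minimal. Let $M>0$, and choose $i$ such that $O_i$ has the least
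cardinality. If $O_i$ is empty, then we take $f_i=1$ and there are no
solutions.

Assume that $O_i=\{j\}$, and take for $f_i$ a coordinate of the $j$-th factor.
If $m_j=0$, then there are no solutions. If $m_j>0$, then $f_i$ defines the
product $P'\subset P$ in which $\p^{m_j}$ is replaced by $\p^{m_j-1}$. The
other $M-1$ rows of $D$ form a nested matrix. By induction, there is a minimal
system of that type on $P'$. We view its equations as forms on $P$ which do not
involve the coordinate $f_i$. Together with $f_i$, they form a minimal system
on $P$.

Finally, assume that $O_i$ contains two distinct indices $j,j'$. As $D$ is
nested and $O_i$ has the least cardinality, each of the sets $O_1,\dots,O_M$
either contains $O_i$ or is disjoint from it. So each of them contains either
both $j$ and $j'$, or neither. Put $m=m_j$, $n=m_{j'}$, and let $l$ be as in
Lemma \ref{lem:merge}. Let $P'$ be the product of $k-1$ factors obtained from
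$P$ by replacing $\p^m\times\p^n$ with $\p^l$. Let $D'$ be the matrix obtained
from $D$ by merging the two equal columns $j,j'$ into one. It is again nested.

A nonsingular bilinear map $\Phi:\R^{m+1}\times\R^{n+1}\to\R^{l+1}$ gives a
smooth map $\psi:P(\R)\to P'(\R)$, which is the identity on the other factors.
Let $g_1,\dots,g_M$ be real forms on $P'$ whose multidegrees are the rows of
$D'$. By substituting $\Phi$ for the coordinates of $\p^l$, we obtain a real
system of type $D$ on $P$. Its real solutions form the inverse image under
$\psi$ of the set of common real zeros of $g_1,\dots,g_M$. There are two cases.
\begin{itemize}
\item If $\binom{m+n}{m}$ is even, then $\dim P'=M-1$. The forms of any fixed
multidegree have no base points, so general forms $g_1,\dots,g_M$ have no
common zeros on $P'$. We can take them real. With $\Phi$ as in Lemma
\ref{lem:merge}(a), the resulting system on $P$ has no real solutions.
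\item If $\binom{m+n}{m}$ is odd, then $\dim P'=M$, and by induction we can
take a minimal system $g_1,\dots,g_M$. If it has a real solution, let $Q$ be
the component of this solution in $\p^l$; otherwise let $Q$ be any real point
of $\p^l$. Choose $\Phi$ as in Lemma \ref{lem:merge}(b). If there is a real
solution on $P'$, then it has exactly one inverse image under $\psi$, and
$\psi$ is a local diffeomorphism there. So the resulting system on $P$ is
minimal.
\end{itemize}
This completes the induction.
\end{proof}

\section{Linear sections of Segre-Veronese varieties}\label{sec:SV}

From now on all the $m_j$'s and $d_j$'s are positive. Put
\[
V=\sym^{d_1}(\R^{m_1+1})\otimes\dots\otimes\sym^{d_k}(\R^{m_k+1}),
\]
and let $X\subset\p(V\otimes\C)$ be the corresponding Segre-Veronese variety.
It is smooth, of dimension $M$, and its degree $\delta$ is given by
\eqref{eq:degree}.

\begin{rem}\label{rem:RSW}
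The following two facts are proved in \cite{RSW}. We use them only to pass from
the minimum of $\N(X)$ to the whole set.
\begin{itemize}
\item If $Y$ is a smooth, irreducible, nondegenerate real projective variety
with a real point, then $\N(Y)$ consists of all the integers between
$\min\N(Y)$ and $\max\N(Y)$ which are congruent to $\deg Y$ modulo $2$
(\cite[Proposition 1.4]{RSW}).
\item For a Segre-Veronese variety, $\max\N(X)=\delta$
(\cite[Theorem 1.10(i)]{RSW}).
\end{itemize}
\end{rem}

\begin{thm}\label{thm:main}
Let $X$ be any Segre-Veronese variety, of degree $\delta$. If all the $d_j$'s
are odd and no power of $2$ occurs in the binary expansions of two of the
$m_j$'s, then $\min\N(X)=1$. Otherwise $\min\N(X)=0$. In both cases
\[
\N(X)=\{c\ :\ 0\le c\le\delta,\ \ c\equiv\delta\bmod2\}.
\]
\end{thm}

\begin{proof}
Linear forms on $V$ correspond to forms of multidegree $(d_1,\dots,d_k)$ on
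$P$. Let $D$ be the matrix with $M$ rows, all equal to $(d_1,\dots,d_k)$. It is
nested, and $\delta(D)=\delta$. The open set of Theorem \ref{thm:nested} is
Zariski dense. So it contains a system whose equations are linearly independent
and whose complex solutions are all nondegenerate. This system defines a real
linear space of codimension $M$, transversal to $X$. The space contains no real
points of $X$ if $\delta$ is even, and exactly one if $\delta$ is odd. As all
the elements of $\N(X)$ have the parity of $\delta$, this is the minimum.

The multinomial coefficient in \eqref{eq:degree} is the product of the binomial
coefficients $\binom{m_1+\dots+m_j}{m_j}$, for $j=2,\dots,k$. By Remark
\ref{rem:digits} and induction on $k$, it is odd if and only if no power of $2$
occurs in the binary expansions of two of the $m_j$'s. This proves the first
two claims. The last one follows from Remark \ref{rem:RSW}.
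\end{proof}

\section{Identifiability over $\R$ and further examples}\label{sec:further}

In this section we translate Theorem \ref{thm:main} into a statement on
decompositions of tensors. Keep the notation of Section \ref{sec:SV}, put
$r=\dim V-M$, and assume that $r\ge2$. Let $W$ be a real vector space of
dimension at least $r$.

A \emph{decomposition} of $T\in V\otimes W$ is a set of $r$ complex tensors
$v_i\otimes w_i$, with $[v_i]\in X$, whose sum is $T$. It is \emph{real} if all
the summands are real. Let $\T$ be the manifold of real tensors $T$ for which
the image $L(T)$ of the contraction $W^*\to V$ has dimension $r$. These tensors
have rank at least $r$. We say that $T\in\T$ is \emph{identifiable over $\R$}
if it has exactly one real decomposition. For Segre varieties, this is the
almost unbalanced case of \cite[Section 8]{BCO}.

The next remark is the contraction argument of \cite[Section 8]{BCO}, in the
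real form used in \cite[Section 5]{ACB}.

\begin{rem}\label{rem:contraction}
Let $T\in\T$, and let $\Lambda(T)$ be the complex projective space associated
with $L(T)$. It has codimension $M$ in $\p(V\otimes\C)$.

If $T=\sum v_i\otimes w_i$ is a decomposition, then the span of the $v_i$'s
contains $L(T)$, so they form a basis of $L(T)\otimes\C$. Conversely, such a
basis determines the $w_i$'s, and they are real if the basis is real. Thus the
decompositions of $T$ correspond to the sets of $r$ independent points of
$X\cap\Lambda(T)$, and the real ones correspond to the sets of $r$ independent
real points.

A general linear space of codimension $M$ is a general hyperplane in a general
$\p^r$, and this $\p^r$ meets $X$ in an irreducible nondegenerate curve of
degree $\delta$. By the general position theorem
(\cite[Chapter III, \S1]{ACGH}), such a hyperplane meets the curve
transversally in $\delta$ points, any $r$ of which are independent. Therefore a
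general $T\in\T$ has $\binom{\delta}{r}$ decompositions. Exactly $\binom{c}{r}$
of them are real, where $c$ is the number of real points of
$X\cap\Lambda(T)$.
\end{rem}

\begin{prop}\label{prop:ident}
There is a nonempty euclidean open subset of $\T$ whose elements are
identifiable over $\R$ if and only if $\delta-r$ is even.
\end{prop}

\begin{proof}
By Remark \ref{rem:contraction}, a general $T\in\T$ is identifiable over $\R$
if and only if $c=r$. Every nonempty open subset of $\T$ contains general
tensors, and $c\equiv\delta\bmod 2$. So the condition is necessary.

Conversely, let $\delta-r$ be even. As $X$ is nondegenerate, $r\le\delta$, so
$r\in\N(X)$ by Theorem \ref{thm:main}. By Remark \ref{rem:perturb}, there is a
nonempty open set $U$ of real linear spaces of codimension $M$ which meet $X$
in exactly $r$ real points. After removing a proper Zariski closed subset, we
may assume that all the elements of $U$ are general in the sense of Remark
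\ref{rem:contraction}. The map $T\mapsto\Lambda(T)$, from $\T$ to the real
Grassmannian, is continuous and surjective. The inverse image of $U$ is the
required set.
\end{proof}

For Segre varieties, the necessity of the condition was observed in
\cite[Section 5]{ACB}. Its sufficiency was asked there, and was checked by
computer for $X=\p^2\times\p^4$.

\begin{example}
Let $X$ be the Segre variety $\p^4\times\p^8$. Then $\delta=495$ and
$r=45-12=33$. By Theorem \ref{thm:main}, every odd number from $1$ to $495$ is
the number of real matrices of rank $1$, up to scalars, in each member of some
nonempty open set of $33$-dimensional spaces of real $5\times9$ matrices. By
Proposition \ref{prop:ident}, there is a nonempty euclidean open set of real
tensors of type $5\times9\times33$ which have $\binom{495}{33}$ decompositions
over $\C$, and a single one over $\R$.
\end{example}

\begin{example}
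On $\p^3\times\p^5$, take one equation of bidegree $(1,2)$, one of bidegree
$(2,1)$, and six bilinear equations. The number of complex solutions is the
coefficient of $z_1^3z_2^5$ in $(2z_1^2+5z_1z_2+2z_2^2)(z_1+z_2)^6$, namely
$2\cdot6+5\cdot15+2\cdot20=127$. By Theorem \ref{thm:nested}, for a nonempty
open set of real coefficients, only one of the $127$ solutions is real.
\end{example}

The proof of Theorem \ref{thm:nested} uses that $D$ is nested in order to merge
two factors. We do not know whether its conclusion holds for every matrix of
multidegrees.

\end{document}
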